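\documentclass[journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mean}{\mathsf{E}}
\newcommand{\prob}[1]{\mathsf{P}[#1]}
\newcommand{\edge}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the bounds for the optimal density of covering single-insertion codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pikhurko, Verbitsky, and Zhukovskii showed that the optimal density of covering single-insertion codes of length $r\ge3$ over a growing alphabet is strictly larger than $1/r$ and, for large $r$, at most $4.911/(r+1)$. We give a short self-contained proof of this theorem.

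The new part is the lower bound, which was previously derived from two separate theorems on the Tur\'an density, one for odd and one for even $r$. Using only the union bound and the Cauchy--Schwarz inequality, we prove the bound $1/r+1/(16r^4)$ for all $r\ge3$ and all alphabets. For the upper bound, we apply a construction of Gao, Kuang, Pikhurko, and Wang directly to words.
\end{abstract}

\section{Introduction}

Let $[n]=\{0,1,\ldots,n-1\}$. We regard $[n]$ as an alphabet and the elements of $[n]^r$ as words of length $r$.

\begin{definition}
A set $C\subseteq[n]^r$ is a \emph{covering single-insertion code} if every word in $[n]^{r+1}$ can be turned into a member of $C$ by deleting one letter. Its \emph{density} is $|C|/n^r$. We write $S(n,r+1,r)$ for the least size of such a code and put
$$
s(r+1,r)=\lim_{n\to\infty}S(n,r+1,r)/n^r.
$$
\end{definition}

A volume argument gives $s(r+1,r)\ge1/(r+1)$, and the codes of Lenz et al.~\cite{LRSY} give $s(r+1,r)\le7/(r+1)$. Pikhurko, Verbitsky, and Zhukovskii \cite[Theorem~1]{PVZ} sharpened both estimates to
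\begin{equation}\label{eq:PVZ}
\frac1r<s(r+1,r)\le\frac{4.911}{r+1},
\end{equation}
with the upper bound valid for all sufficiently large $r$. The lower bound is stated there for all $r$, but it has to be read for $r\ge3$. Indeed, $s(2,1)=1$, and the pairs of letters of equal parity show that $s(3,2)\le1/2$, a value also recorded in~\cite{PVZ}.

Both halves of \eqref{eq:PVZ} were obtained from results on the Tur\'an density $t(r+1,r)$, which is defined in Section~\ref{s:Turan}. The upper bound came from a recursive construction of Pikhurko~\cite{Pikhurko}. Gao, Kuang, Pikhurko, and Wang \cite{GKPW} have since found a much simpler construction giving $t(r+1,r)\le4/(r+2)$.

Most of the difficulty therefore lies in the lower bound. The weak inequality $s(r+1,r)\ge1/r$ has a short proof \cite{PVZ}, which was extended to several insertions by Xie, Sun, and Ge~\cite{XSG}. The shortest earlier route to the strict inequality that we know of has three parts. The first is the identity $s(r+1,r)=t(r+1,r)$, proved in the appendix to the revised version of~\cite{PVZ}. The second is the theorem of Chung and Lu \cite{ChungLu} that $t(r+1,r)>1/r$ for odd $r\ge3$. The third is the corresponding theorem of Lu and Zhao \cite{LuZhao} for even $r\ge4$. It rests on a classification of the large $r$-uniform hypergraphs in which any $r+1$ vertices span $0$ or $r$ edges, and it involves the least prime factor of $r-1$.

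We replace the last two theorems by one elementary inequality, Lemma~\ref{lem:six}, whose proof looks at six points and does not depend on the arithmetic of $r$. The outcome is the following form of~\eqref{eq:PVZ}.

\begin{theorem}\label{thm:main}
For every $r\ge3$,
$$
\frac1r+\frac1{16r^4}\le s(r+1,r)\le\frac4{r+2}.
$$
Moreover, the lower bound holds for the density of every covering single-insertion code $C\subseteq[n]^r$, for every~$n$.
\end{theorem}

The proof uses no results from the papers above, but it takes several ideas from them. The random ordering in Section~\ref{s:analytic} is a variant of the one in the appendix of~\cite{PVZ}. Lemma~\ref{lem:union} is the classical bound $1/r$ of de Caen~\cite{deCaen}, Sidorenko~\cite{Sidorenko}, and Tazawa and Shirakura~\cite{TS}, with two error terms retained. The plan of studying near-equality in that bound appears in \cite{LuZhao} and~\cite{PVZ}. The upper bound and its construction are due to \cite{GKPW}; we only transcribe them from sets to words. What is new is Lemma~\ref{lem:six} and its use to exclude near-equality.

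Section~\ref{s:prel} checks that the limit $s(r+1,r)$ exists, and Section~\ref{s:analytic} restates the covering property in terms of random points. The two bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{s:lower} and~\ref{s:upper}. Section~\ref{s:Turan}, which is not needed for the proof, shows that our lower bound improves that of Lu and Zhao for two thirds of the even values of~$r$.

\section{A preliminary lemma}\label{s:prel}

For completeness, we recall the following argument from~\cite{PVZ}.

\begin{lemma}\label{lem:limit}
The sequence $S(n,r+1,r)/n^r$ converges to its infimum.
\end{lemma}

\begin{proof}
Let $C\subseteq[n]^r$ be an optimal code. The words in $[N]^r$ whose letterwise reduction modulo $n$ lies in $C$ form a covering single-insertion code of size at most $\lceil N/n\rceil^r|C|$. Hence $\limsup_{N\to\infty}S(N,r+1,r)/N^r\le S(n,r+1,r)/n^r$ for every~$n$.
\end{proof}

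\section{Probabilistic reformulation}\label{s:analytic}

Fix $r\ge3$ and a covering single-insertion code $C\subseteq[n]^r$ of density $p$. A \emph{point} is an element of $[n]\times[0,1]$, viewed as a letter with a time stamp. All points considered below are independent and uniformly distributed. We ignore the null event that two of them have the same time stamp.

A set of points \emph{spells} the word obtained by reading its letters in the order of time. Call a set of $r$ points an \emph{edge} if it spells a word in $C$. We need just two properties of edges.
\begin{enumerate}[(a)]
\item A set of $r$ random points is an edge with probability $p$. Indeed, the letters are independent of the time stamps, so the word spelled is uniform in $[n]^r$.
\item Every set of $r+1$ points contains an edge. Indeed, deleting a letter from the word spelled amounts to deleting a point.
\end{enumerate}

Two parameters will measure how far $C$ is from having density $1/r$. Take $r+1$ random points, and let $A_i$ be the event that all of them except the $i$-th form an edge. Define
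$$
\beta=\prob{A_i\wedge A_j\wedge\neg A_k}\qquad(i,j,k\text{ distinct}).
$$
Being an edge does not depend on how the points are numbered, so $\beta$ does not depend on $i,j,k$.

Next, let $Z$ be a set of $r-3$ random points, and let $a,b,u,v,x,y$ be six further random points. Write $\edge{aux}$ for the event that $Z\cup\{a,u,x\}$ is an edge, and similarly for other triples. Put
$$
d(a,x)=\prob{\edge{aux}\mid Z,a,x}.
$$
This random variable has mean $p$, and we denote its standard deviation by $\sigma$. The events $\edge{aux}$ and $\edge{avx}$ are independent given $Z,a,x$. Therefore, for $i\ne j$,
\begin{equation}\label{eq:pair}
\prob{A_i\wedge A_j}=\mean\bigl[d(a,x)^2\bigr]=p^2+\sigma^2.
\end{equation}

\section{A strict lower bound for $s(r+1,r)$}\label{s:lower}

\begin{theorem}\label{thm:lower}
$p\ge\dfrac1r+\dfrac1{16r^4}$.
\end{theorem}

We deduce this from two lemmas. The first shows that $\beta$ and $\sigma$ are both small if $p$ is close to $1/r$. The second shows that they cannot both be small.

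\begin{lemma}\label{lem:union}
$p\ge1/r$ and $\beta+\sigma^2\le p-1/r$.
\end{lemma}

\begin{proof}
Let $q=p^2+\sigma^2$. By (a) and \eqref{eq:pair}, we have $\prob{A_1\vee A_2}=2p-q$ and, for $k\ge3$,
\begin{multline*}
\prob{A_k\wedge\neg A_1\wedge\neg A_2}
=\prob{A_k}-\prob{A_k\wedge A_1}\\
-\prob{A_k\wedge A_2\wedge\neg A_1}=p-q-\beta.
\end{multline*}
By (b), one of $A_1,\ldots,A_{r+1}$ always occurs, so the union bound gives
$$
1\le(2p-q)+(r-1)(p-q-\beta).
$$
Substituting for $q$, we obtain
$$
(r-1)\beta+r\sigma^2\le r(1-p)(p-1/r).
$$
The left side is non-negative, so $p\ge1/r$. Hence $r(1-p)\le r-1$, and division by $r-1$ completes the proof.
\end{proof}

It may help to read $\edge{aux}$ as ``$x$ lies on the line $au$''. If $\sigma=0$, then all lines have measure $p$, so two distinct lines pass through a random point $x$ with positive probability. They then also share a second random point $y$ with positive probability. But $\beta=0$ says that lines with two common points coincide. The next lemma makes this precise.

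\begin{lemma}\label{lem:six}
$p^2(1-p)\le2\sigma+\sqrt{3\beta}$.
\end{lemma}

\begin{proof}
Consider the event
$$
F_x=\edge{aux}\wedge\edge{bvx}\wedge\neg\edge{abx},
$$
and let $F_y$ be the same event with $y$ in place of $x$. Averaging over $u$ and $v$ first, we get
$$
\prob{F_x}=\mean\bigl[d(a,x)\,d(b,x)\,\mathbf 1_{\neg\edge{abx}}\bigr].
$$
Since $p$, $d(a,x)$, and $d(b,x)$ lie in $[0,1]$,
$$
d(a,x)\,d(b,x)\ge p^2-|d(a,x)-p|-|d(b,x)-p|.
$$
Each of the two absolute values has mean at most $\sigma$. Thus
\begin{equation}\label{eq:first}
\prob{F_x}\ge p^2(1-p)-2\sigma.
\end{equation}

If $F_x$ and $F_y$ both occur, then so does at least one of
\begin{gather*}
\edge{aux}\wedge\edge{auy}\wedge\neg\edge{axy},\\
\edge{bvx}\wedge\edge{bvy}\wedge\neg\edge{bxy},\\
\edge{axy}\wedge\edge{bxy}\wedge\neg\edge{abx}.
\end{gather*}
Indeed, if the first two fail, then $\edge{axy}$ and $\edge{bxy}$ hold, and hence so does the third. Each of these three events involves $Z$ and four other points, and it says that two specified $r$-subsets of these $r+1$ points are edges while a third is not. So each has probability $\beta$.

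Given $Z,a,b,u,v$, the events $F_x$ and $F_y$ are independent and equally likely. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:second}
\prob{F_x}^2\le\prob{F_x\wedge F_y}\le3\beta.
\end{equation}
The lemma follows from \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $p\le2/3$. As $p\ge1/r$ and the function $p^2(1-p)$ increases on $[0,2/3]$, we have $p^2(1-p)\ge2/(3r^2)$. Lemma~\ref{lem:six}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:union} now give
$$
\frac4{9r^4}\le\bigl(2\sigma+\sqrt{3\beta}\bigr)^2\le7(\sigma^2+\beta)\le7\Bigl(p-\frac1r\Bigr).
$$
Since $4/63>1/16$, the theorem follows.
\end{proof}

\section{An upper bound for $s(r+1,r)$}\label{s:upper}

Here is the construction of \cite{GKPW}, carried out on words.

\begin{theorem}[Gao, Kuang, Pikhurko, and Wang]\label{thm:upper}
For every $r\ge3$, we have $s(r+1,r)\le4/(r+2)$.
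\end{theorem}

\begin{proof}
Let $m=\lfloor(r+1)/2\rfloor\ge2$, and let $\preceq$ be a uniformly random linear order on $[n]^{m-1}$. For $u\in[n]^m$, let $u^-$ be the $\preceq$-least word obtained from $u$ by deleting one letter. Write $L_j(w)$ and $R_j(w)$ for the prefix and the suffix of length $j$ of a word $w$. Let $C$ consist of the words $w\in[n]^r$ such that
\begin{equation}\label{eq:code}
L_{m-1}(w)\preceq R_m(w)^-\quad\text{or}\quad R_{m-1}(w)\preceq L_m(w)^-.
\end{equation}

Any word of length $r+1$ can be written as $ucv$, where $u,v\in[n]^m$ and $c$ has length $0$ or $1$. If $u^-\preceq v^-$, then $u^-cv\in C$, and otherwise $ucv^-\in C$. So $C$ is always a covering single-insertion code.

Suppose that $w\in[n]^r$ has no repeated letter. As $2m-1\le r$, each condition in \eqref{eq:code} says that a specified one of $m+1$ distinct words is the least among them. This has probability $1/(m+1)$. At most $\binom r2n^{r-1}$ words have a repeated letter, and therefore
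$$
\frac{S(n,r+1,r)}{n^r}\le\frac{\mean|C|}{n^r}\le\frac2{m+1}+\frac1n\binom r2.
$$
It remains to let $n\to\infty$ and use $m\ge r/2$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} prove Theorem~\ref{thm:main}, and hence both inequalities in \eqref{eq:PVZ} for all $r\ge3$.

\section{Tur\'an systems}\label{s:Turan}

Let $T(n,r+1,r)$ be the least size of a family of $r$-subsets of $[n]$ such that every $(r+1)$-subset of $[n]$ contains one of them. Such a family is a \emph{Tur\'an system}, and the \emph{Tur\'an density} is $t(r+1,r)=\lim_{n\to\infty}T(n,r+1,r)/\binom nr$.

\begin{corollary}\label{cor:Turan}
For every $r\ge3$,
$$
t(r+1,r)\ge\frac1r+\frac1{16r^4}.
$$
\end{corollary}

\begin{proof}
As observed in \cite{PVZ}, all orderings of the members of a Tur\'an system, together with all words having a repeated letter, form a covering single-insertion code. Thus $S(n,r+1,r)\le r!\,T(n,r+1,r)+\binom r2n^{r-1}$. This gives $s(r+1,r)\le t(r+1,r)$, and Theorem~\ref{thm:main} applies.
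\end{proof}

We finish by comparing this with the earlier general bounds on the gap $t(r+1,r)-1/r$.

\paragraph{Odd $r$}
Chung and Lu \cite{ChungLu} obtain a gap of at least $r^{-2}+O(r^{-3})$. This is larger than ours, so in this case we offer only a simpler proof that the gap is positive.

\paragraph{Even $r$}
If $\ell$ is the least prime factor of $r-1$, then Lu and Zhao \cite{LuZhao} obtain a gap of at least
\begin{equation}\label{eq:LZ}
\frac{(1-r^{1-\ell})(r-1)^2}{2r^\ell\left(\binom{r+\ell}{\ell-1}+\binom{r+1}2\right)}.
\end{equation}
For $\ell=3$ this has order $r^{-3}$, which is again larger than ours. For $\ell\ge5$ we have $\binom{r+\ell}{\ell-1}\ge\binom{r+5}4>r^4/24$. So \eqref{eq:LZ} is less than $12/r^7$, which is less than $1/(16r^4)$ when $r\ge6$. Consequently, Corollary~\ref{cor:Turan} improves \eqref{eq:LZ} for every even $r\ge6$ with $r\not\equiv4\pmod6$. The gain is largest when $r-1$ is prime, since \eqref{eq:LZ} is then only $r^{-(1+o(1))r}$.

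\begin{thebibliography}{10}

\bibitem{ChungLu}
F.~Chung and L.~Lu, ``An upper bound for the Tur\'an number $t_3(n,4)$,'' \emph{J. Combin. Theory Ser. A}, vol.~87, pp.~381--389, 1999.

\bibitem{deCaen}
D.~de~Caen, ``Extension of a theorem of Moon and Moser on complete subgraphs,'' \emph{Ars Combin.}, vol.~16, pp.~5--10, 1983.

\bibitem{GKPW}
J.~Gao, P.~Kuang, O.~Pikhurko, and Y.~Wang, ``An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems,'' arXiv:2608.23967, 2026.

\bibitem{LRSY}
A.~Lenz, C.~Rashtchian, P.~H. Siegel, and E.~Yaakobi, ``Covering codes using insertions or deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, pp.~3376--3388, 2021.

\bibitem{LuZhao}
L.~Lu and Y.~Zhao, ``An exact result for hypergraphs and upper bounds for the Tur\'an density of $K^r_{r+1}$,'' \emph{SIAM J. Discrete Math.}, vol.~23, pp.~1324--1334, 2009.

\bibitem{Pikhurko}
O.~Pikhurko, ``Constructions of Tur\'an systems that are tight up to a multiplicative constant,'' \emph{Adv. Math.}, 2025; arXiv:2406.07443.

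\bibitem{PVZ}
O.~Pikhurko, O.~Verbitsky, and M.~Zhukovskii, ``New bounds for the optimal density of covering single-insertion codes via the Tur\'an density,'' \emph{IEEE Trans. Inf. Theory}, 2025, DOI:10.1109/TIT.2025.3557393. Revised version with an appendix: arXiv:2409.06425.

\bibitem{Sidorenko}
A.~Sidorenko, ``The method of quadratic forms in a combinatorial problem of Tur\'an,'' \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.}, 1982.

\bibitem{TS}
S.~Tazawa and T.~Shirakura, ``Bounds on the cardinality of clique-free family in hypergraphs,'' \emph{Math. Sem. Notes Kobe Univ.}, vol.~11, pp.~277--281, 1983.

\bibitem{XSG}
C.~Xie, Y.~Sun, and G.~Ge, ``New bounds for covering codes under insertions or deletions,'' arXiv:2606.15379, 2026.

\end{thebibliography}

\end{document}
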